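\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ro}{\varrho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
\newcommand{\cat}{{\upshape CAT(0)}\xspace}
\DeclareMathOperator{\Isom}{Is}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LF}{Rad_{\mathscr{L\!E}}}

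\begin{document}
\title[Amenability and limit actions]{Amenability and limit actions\\ in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caprace and Monod describing the closed amenable groups of isometries of a proper cocompact \cat space.

An extremal argument produces a limit of conjugates of such a group which preserves a flat. The action on this flat and the adjoint action together form a linear representation, whose kernel is controlled by Schur's theorem and whose image is controlled by the Tits alternative.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The structure of amenable subgroups}
The Tits alternative~\cite{Tits} turns amenability into an algebraic condition for groups of real matrices: such a group is amenable as a discrete group exactly when it is virtually soluble. Caprace and Monod~\cite{CM} found the corresponding condition for groups of isometries of a proper \cat space $X$ which is \textbf{cocompact}, meaning that the full isometry group $\Isom(X)$ acts cocompactly. Subgroups of discrete cocompact groups had been treated by Adams and Ballmann~\cite{AB}, and subgroups of totally disconnected cocompact groups by Caprace~\cite{Caprace}.

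Call a group \textbf{locally elliptic} if it is an increasing union of compact subgroups. A second countable locally compact group $H$ has a largest normal subgroup of this kind, its \textbf{locally elliptic radical} $\LF(H)$ (Platonov; see~\cite[\S2]{Caprace}). We write $H^\circ$ for the identity component of $H$. The purpose of this note is to give a simpler proof of Theorem~A of~\cite{CM}, which reads as follows.

\begin{thmintro}[Caprace--Monod]\label{thm:main}
For a closed group $H$ of isometries of a proper cocompact \cat space, amenability is equivalent to the conjunction of these conditions:
\begin{enumerate}[(1)]
\item the identity component $H^\circ$ is soluble-by-compact;
\item the subgroup $H^\circ\LF(H)$ is open;
\item the quotient $H/(H^\circ\LF(H))$ is virtually soluble.
\end{enumerate}
\end{thmintro}

The original proof has two parts. The geometric part iterates the construction of the transverse space at a point at infinity, and then lifts the result back into $X$ by a second induction~\cite[\S3]{CM}. The algebraic part studies compactible subgroups~\cite[\S4]{CM} by means of a structure theorem for groups whose group of components is locally elliptic; that theorem rests in turn on results of Cornulier--Tessera and of U\v{s}akov~\cite[\S2]{CM}.

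None of this is needed below. We keep the classical ingredients of~\cite{CM}, namely the theorems of Adams--Ballmann, Gleason--Yamabe and Tits and the description of connected amenable groups. Theorem~\ref{thm:main} is deduced from them by one extremal argument and three short lemmas.

\subsection{Reduction to linear groups}
The algebraic simplification comes from placing everything that is linear about $H$ in a single representation from the start.

\begin{thmintro}\label{thm:linear}
For each proper cocompact \cat space $X$ there is an integer $m$ with the following property.

Every closed amenable subgroup $H<\Isom(X)$ has a continuous representation $H\to\GL_m(\RR)$, with kernel $N$ say, such that $\LF(H)$ contains the commutator subgroup $[N,N]$ and all compact subgroups of $N$.
\end{thmintro}

The assertion on compact subgroups will give condition~(2), and the assertion on commutators will give condition~(3). The representation has two summands. One is the adjoint representation of $\Isom(X)$. The other is an action on a Euclidean space, to which we now turn.

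\subsection{Limit actions and flats}
Let $H$ be a subgroup of $G=\Isom(X)$. By a \textbf{limit action} of $H$ we mean a map $\ro\colon H\to G$ which belongs to the closure, in the product space $G^H$, of the set of conjugations $h\mapsto ghg\inv$ with $g\in G$. Such a map is a homomorphism, but it can be discontinuous~\cite[Example~3.14]{CM}. A \textbf{flat} is a subspace isometric to $\RR^n$ for some $n\geq 0$; thus points are flats.

\begin{propintro}\label{prop:flat}
Let $H$ be a closed amenable group of isometries of a proper cocompact \cat space.

Then some limit action of $H$ preserves a flat and is continuous on that flat.
\end{propintro}

This statement is implicit in~\cite{CM} (combine Propositions~3.16 and~5.1 with Corollary~3.19), and the idea of conjugating along a ray towards a fixed point at infinity is taken from there. The same idea appears in Parreau's work on completely reducible representations~\cite{Parreau}. Hou, Izeki, Ji, Karlsson and Wu~\cite[\S2.1]{HIJKW} use it in the language of ultralimits, splitting off one line at a time, on the way to fixed point theorems for finitely generated groups.

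Our proof replaces the iteration by a choice. Among all limit actions, we take a flat of maximal dimension which is parallel to its translates and on which the orbit maps are continuous. The Adams--Ballmann theorem is then applied once, and the argument never leaves $X$.

\subsection*{Location of the proofs}
The three lemmas, which involve no geometry, occupy Section~\ref{sec:groups}. Proposition~\ref{prop:flat} is proved independently of them in Section~\ref{sec:limit}. Theorems~\ref{thm:linear} and~\ref{thm:main} follow in Section~\ref{sec:amen}. No result of~\cite{CM} is assumed; where an argument is borrowed, we say so and give it in full.

\section{On linear representations of locally compact groups}\label{sec:groups}

A locally compact group $O$ is \textbf{almost connected} if $O/O^\circ$ is compact. Lie groups are allowed to have any number of components. We use the solution of Hilbert's fifth problem in the following standard form, see~\cite[\S4.6]{MZ} and~\cite{Iwasawa}.

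\begin{thm}[Gleason--Yamabe]\label{thm:GY}
Let $O$ be an almost connected locally compact group. Every identity neighbourhood contains a compact normal subgroup $V$ such that $O/V$ is a Lie group. Moreover $O$ has a largest compact normal subgroup, and the corresponding quotient is a Lie group.\qed
\end{thm}

Whenever $V$ is compact and normal and $O/V$ is a Lie group, \emph{the subgroup $O^\circ V$ is open and of finite index in $O$}. Indeed it is closed, and $O/(O^\circ V)$ is both profinite and Lie, hence finite.

We also recall that \emph{each compact subgroup $K$ of a locally compact group $G$ lies in an open almost connected subgroup}. To see this, pass to $G/G^\circ$, which has a compact open subgroup $U$ by van Dantzig's theorem. The $K$-conjugates of $U$ are finite in number. Their intersection is therefore open, and its product with the image of $K$ is a compact open subgroup, whose preimage in $G$ is as required.

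\subsection{The kernel of the adjoint representation}
Schur's theorem states that a group whose centre has finite index has a finite commutator subgroup~\cite[10.1.4]{Robinson}. It will do the work for which U\v{s}akov's theorem is used in~\cite[\S2]{CM}.

\begin{lem}\label{lem:adjoint}
Every locally compact group $G$ has a continuous representation $\alpha\colon G\to\GL_k(\RR)$ such that, for each open almost connected subgroup $O<G$, the commutator subgroup of $O\cap\Ker(\alpha)$ is relatively compact.
\end{lem}

\begin{proof}
The largest compact normal subgroup $W$ of $G^\circ$ is normal in $G$. Thus $G$ acts by conjugation on the connected Lie group $G^\circ/W$; let $\alpha$ be the resulting representation on its Lie algebra.

Let $O$ be open and almost connected, and let $V$ be its largest compact normal subgroup. Then $O^\circ=G^\circ$ and $V\cap G^\circ=W$. Hence $G^\circ/W$ is identified with the identity component $G^\circ V/V$ of $O/V$, and $\alpha|_O$ comes from the adjoint representation of the Lie group $O/V$. In particular $\alpha$ is continuous. Furthermore, the image of $O\cap\Ker(\alpha)$ in $O/V$ centralises the identity component, which has finite index. By Schur's theorem this image has a finite commutator subgroup. Since $V$ is compact, the lemma follows.
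\end{proof}

\subsection{Elliptic elements}
The covering argument which ends the next proof is that of~\cite[Lemma~2.1]{Caprace}.

\begin{lem}\label{lem:elliptic}
Let $N$ be a normal subgroup of a second countable locally compact group $H$. Suppose that $[\Gamma,\Gamma]$ is relatively compact for every finitely generated subgroup $\Gamma<N$.

Then $\LF(H)$ contains $[N,N]$ and all compact subgroups of $N$.
\end{lem}

\begin{proof}
Let $T$ be the set of those $t\in N$ for which $\la t\ra$ is relatively compact. If $\Gamma$ is generated by $t_1,\dots,t_n\in T$, then
\[
\Gamma=\la t_1\ra\cdots\la t_n\ra\,[\Gamma,\Gamma]
\]
is relatively compact. Thus $T$ is a subgroup, all of whose finitely generated subgroups are relatively compact. It is normal in $H$ and contains all commutators and all compact subgroups of $N$. It remains to show that its closure $\overline T$ is locally elliptic.

Let $C$ be a compact symmetric identity neighbourhood in $\overline T$. As $T$ is dense and $C^2$ is compact, we have $C^2\se SC$ for some finite set $S\se T$. By induction $C^n\se\la S\ra C$ for all $n$. The subgroup $\la C\ra$ is therefore relatively compact; being open in $\overline T$, it is closed and hence compact. Letting $C$ run through an increasing sequence which exhausts $\overline T$ completes the proof.
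\end{proof}

\subsection{Linear images of amenable groups}
By Theorem~1 of~\cite{Tits}, a subgroup of $\GL_m(\RR)$ without non-abelian free subgroups is virtually soluble, whether or not it is finitely generated. An amenable locally compact group may well contain free subgroups, as $\mathrm{SO}(3)$ does. We avoid them by passing to the centraliser of the semisimple part, as in the proof of~\cite[Proposition~2.2]{CM}.

\begin{lem}\label{lem:Tits}
Let $H$ be an amenable locally compact group and let $N$ be the kernel of a continuous representation $\psi\colon H\to\GL_m(\RR)$.
\begin{enumerate}[(i)]
\item There is a compact subgroup $V<N$ such that $H^\circ V$ is open in $H$.
\item The group $H/(H^\circ N)$ is virtually soluble.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose an open almost connected subgroup $O<H$ and an identity neighbourhood $U\se\GL_m(\RR)$ containing no non-trivial subgroup. Theorem~\ref{thm:GY} gives a compact normal subgroup $V$ of $O$, contained in $\psi\inv(U)$, such that $O/V$ is a Lie group. Then $V<N$, and $H^\circ V=O^\circ V$ is open.

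\smallskip\noindent
(ii) Put $L=H/N$. The image of $O$ in $L$ is open and is a quotient of $O/V$, so $L$ is a Lie group. The image of $H^\circ$ is connected, and open by~(i), so it equals $L^\circ$. Thus $H/(H^\circ N)$ is the discrete amenable group $L/L^\circ$.

Let $R$ be the soluble radical of $L^\circ$, let $\mathfrak s$ be the Lie algebra of $L^\circ/R$, and let $J$ be the kernel of the action of $L$ on $\mathfrak s$ induced by conjugation. The group $L^\circ$ maps onto the group of inner automorphisms of $\mathfrak s$, which has finite index in $\Aut(\mathfrak s)$ because $\mathfrak s$ is semisimple. Hence the image of $J$ in $L/L^\circ$ has finite index.

Now $J\cap L^\circ$ is central in $L^\circ$ modulo $R$, hence soluble, while $J/(J\cap L^\circ)$ embeds in $L/L^\circ$. Therefore $J$ is amenable as a discrete group and has no non-abelian free subgroup. As $\psi$ embeds $J$ in $\GL_m(\RR)$, Tits' theorem shows that $J$ is virtually soluble. So is then $L/L^\circ$.
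\end{proof}

\section{Limit actions and parallel flats}\label{sec:limit}

From now on $X$ is a proper cocompact \cat space and $G=\Isom(X)$ carries the compact-open topology. The group $G$ is locally compact and second countable, and it acts continuously and properly on $X$. We fix a closed subgroup $H<G$.

\subsection{Flats}
The dimension of the flats of $X$ is bounded. Indeed, an $n$-dimensional flat contains $n$ points at mutual distance $\sqrt2$, and by cocompactness an isometry moves these points into a compact set independent of the flat.

Two flats are \textbf{parallel} if they are at finite Hausdorff distance. If $F$ is a flat in a complete \cat space, then the union of the flats parallel to $F$ is closed and convex, and it splits isometrically as $F\times Z$ in such a way that these flats are exactly the slices $F\times\{z\}$. This union is the \textbf{parallel set} of $F$; see~\cite[\S2.3.3]{KL}, or~\cite[II.2.14]{BH} for the case of lines. An isometry of $F\times Z$ which permutes the slices is the product of an isometry of $F$ and an isometry of $Z$, see~\cite[I.5.3(4)]{BH}.

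Amenability enters the geometry through the main result of~\cite{AB}.

\begin{thm}[Adams--Ballmann]\label{thm:AB}
A continuous isometric action of an amenable locally compact group on a proper \cat space has an invariant flat or a fixed point at infinity.\qed
\end{thm}

\subsection{The continuous part of a limit action}
By its definition, the set of limit actions of $H$ is closed in $G^H$ and invariant under conjugation by $G$. For a limit action $\ro$, put
\[
X_\ro=\big\{x\in X \ :\ d(\ro(h)x,x)\to0 \text{ as } h\to1 \text{ in } H\big\}.
\]
This set is closed and convex, since the displacement function of an isometry is $2$-Lipschitz and convex. It is $\ro(H)$-invariant, since $d(\ro(h)\ro(k)x,\ro(k)x)=d(\ro(k\inv hk)x,x)$. Finally, the inequality
\[
d(\ro(h)y,\ro(k)x)\leq d(y,x)+d(\ro(k\inv h)x,x)
\]
shows that the action of $H$ on $X_\ro$ through $\ro$ is continuous.

\subsection{A flat of maximal dimension}

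\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Consider the pairs $(\ro,F)$ in which $\ro$ is a limit action of $H$ and $F\se X_\ro$ is a flat parallel to $\ro(h)F$ for every $h\in H$. The inclusion $H\to G$ and any point of $X$ form such a pair. Choose a pair for which $\dim F$ is maximal.

Let $F\times Z$ be the parallel set of $F$ in $X_\ro$; thus $Z$ is a proper \cat space. The group $\ro(H)$ permutes the flats of $X_\ro$ parallel to $F$, and so
\[
\ro(h)(v,z)=(hv,hz)\qquad (h\in H,\ v\in F,\ z\in Z)
\]
for continuous isometric actions of $H$ on $F$ and on $Z$. If $H$ preserves a flat $D\se Z$, then $F\times D$ is a $\ro(H)$-invariant flat in $X_\ro$ and the proof is complete. Otherwise, by Theorem~\ref{thm:AB}, $H$ fixes the endpoint of a geodesic ray $r\colon[0,\infty)\to Z$. We show that this contradicts maximality.

For each $h\in H$ the convex function $t\mapsto d(hr(t),r(t))$ is bounded, and hence
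\begin{equation}\label{eq:ray}
d(hr(t),r(t))\ \leq\ \delta(h):=d(hr(0),r(0))\qquad(t\geq0).
\end{equation}
Pick $v_0\in F$, put $x_n=(v_0,r(n))$, and choose $g_n\in G$ such that the sequence $g_nx_n$ is bounded. The isometry $g_n\ro(h)g_n\inv$ moves $g_nx_n$ by at most $d(hv_0,v_0)+\delta(h)$, so for fixed $h$ it stays in a compact subset of $G$. Likewise, for fixed $(v,t)\in F\times\RR$, the points $g_n(v,r(n+t))$, defined for $n\geq -t$, are at constant distance from $g_nx_n$ and stay in a compact subset of $X$. We can therefore take limits along a non-principal ultrafilter $\omega$ on $\NN$:
\[
\ro'(h)=\lim_\omega\, g_n\ro(h)g_n\inv,\qquad\quad f(v,t)=\lim_\omega\, g_n\big(v,r(n+t)\big).
\]
Then $\ro'$ is a limit action, being a limit in $G^H$ of conjugates of $\ro$. The map $f\colon F\times\RR\to X$ preserves distances, so its image $F'$ is a flat of dimension $\dim F+1$.

We have $\ro'(h)f(v,t)=\lim_\omega g_n(hv,hr(n+t))$. In view of~\eqref{eq:ray}, it follows that
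\[
d\big(\ro'(h)f(v,t),\,f(w,t)\big)\ \leq\ d(hv,w)+\delta(h)
\]
for all $h\in H$, $v,w\in F$ and $t\in\RR$. Taking $w=v$ and letting $h\to1$, we obtain $F'\se X_{\ro'}$. Taking $w=hv$, we see that $\ro'(h)F'$ is at Hausdorff distance at most $\delta(h)$ from $F'$. Thus $(\ro',F')$ is one of the pairs under consideration, contrary to the maximality of $\dim F$.
\end{proof}

\section{Amenable groups of isometries}\label{sec:amen}

\subsection{The linear representation}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Proposition~\ref{prop:flat} provides a limit action $\ro$ and a $\ro(H)$-invariant flat $E$, of dimension $n$ say, such that the induced homomorphism
\[
\varphi\colon H\longrightarrow\Isom(E)\cong\RR^n\rtimes \mathrm{O}(n)<\GL_{n+1}(\RR)
\]
is continuous. Let $\alpha$ be the representation of $G$ given by Lemma~\ref{lem:adjoint}, and let $N$ be the kernel of $\psi=\varphi\oplus\alpha|_H$. The dimension of $\psi$ is bounded in terms of $X$; after adding a trivial summand, we may assume that it depends on $X$ only.

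Choose $x\in E$ and an open almost connected subgroup $O<G$ containing the compact stabiliser $G_x$. Let $\Gamma<N$ be generated by a finite set $S$. Since $\ro(S)$ fixes $x$, it is contained in the open set $O$. By the definition of a limit action, there is thus $g\in G$ with $gSg\inv\se O$. As $\Ker(\alpha)$ is normal in $G$, we get
\[
g\Gamma g\inv< O\cap\Ker(\alpha).
\]
Hence $[\Gamma,\Gamma]$ is relatively compact in $G$ by Lemma~\ref{lem:adjoint}, and also in $H$ because $H$ is closed. Lemma~\ref{lem:elliptic} now gives the conclusion.
\end{proof}

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $H$ is amenable. So is then $H^\circ$, and~(1) is the classical fact that a connected amenable locally compact group is compact modulo its soluble radical~\cite[Theorem~3.8]{Paterson}.

Let $N$ be as in Theorem~\ref{thm:linear}. By Lemma~\ref{lem:Tits}(i) there is a compact subgroup $V<N$ with $H^\circ V$ open. Since $V<\LF(H)$, condition~(2) holds. Since $[N,N]<\LF(H)$, the image of $N$ in $H/(H^\circ\LF(H))$ is an abelian normal subgroup. The quotient by this subgroup is an image of $H/(H^\circ N)$, which is virtually soluble by Lemma~\ref{lem:Tits}(ii). This proves~(3).

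Conversely, assume (1)--(3) and let $H$ act continuously and affinely on a non-empty compact convex subset of a locally convex space. The group $\LF(H)$, an increasing union of compact groups, has fixed points by compactness. These form an $H$-invariant compact convex set, in which $H^\circ$ has fixed points by~(1). The points fixed by $H^\circ\LF(H)$ form again an $H$-invariant compact convex set, in which $H$ has a fixed point by~(3). Thus $H$ is amenable.
\end{proof}

\begin{remark}
The summand $\alpha$ cannot be left out. Let $H$ be the group of unipotent upper triangular matrices, acting on the symmetric space of $\SL_3(\RR)$. Conjugation by diagonal matrices shows that the trivial homomorphism is a limit action, so $\varphi$ may be trivial. Yet $\LF(H)$ is trivial and $H$ is not abelian.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
S.~Adams and W.~Ballmann, \emph{Amenable isometry groups of Hadamard spaces}, Math. Ann. \textbf{312} (1998), 183--195.

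\bibitem{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren der Mathematischen Wissenschaften, vol.~319, Springer, Berlin, 1999.

\bibitem{Caprace}
P.-E. Caprace, \emph{Amenable groups and Hadamard spaces with a totally disconnected isometry group}, Comment. Math. Helv. \textbf{84} (2009), 437--455; arXiv:0705.1980.

\bibitem{CM}
P.-E. Caprace and N.~Monod, \emph{Fixed points and amenability in non-positive curvature}, Math. Ann. \textbf{356} (2013), 1303--1337; numbering as in arXiv:1203.1058.

\bibitem{HIJKW}
J.~Hou, H.~Izeki, R.~Ji, A.~Karlsson and Y.~Wu, \emph{Torsion subgroups and fixed-point rigidity in CAT(0) geometry}, preprint (2026), arXiv:2603.26158.

\bibitem{Iwasawa}
K.~Iwasawa, \emph{On some types of topological groups}, Ann. of Math. (2) \textbf{50} (1949), 507--558.

\bibitem{KL}
B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{86} (1997), 115--197.

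\bibitem{MZ}
D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, New York, 1955.

\bibitem{Parreau}
A.~Parreau, \emph{Espaces de repr\'esentations compl\`etement r\'eductibles}, J. Lond. Math. Soc. (2) \textbf{83} (2011), 545--562; arXiv:0906.3750.

\bibitem{Paterson}
A.~L.~T. Paterson, \emph{Amenability}, Mathematical Surveys and Monographs, vol.~29, Amer. Math. Soc., Providence, 1988.

\bibitem{Robinson}
D.~J.~S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate Texts in Mathematics, vol.~80, Springer, New York, 1996.

\bibitem{Tits}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\end{thebibliography}

\end{document}
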